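\documentclass{amsbook}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{maintheorem}{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\oG}{\overline{\mathbf{G}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\oU}{\overline{\mathbf{U}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\oA}{\overline{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
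\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\frontmatter
\title{The Classification of Cubic Rank One Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E42, 20G15, 20G41, 17C50}
\keywords{Rank one groups, Moufang sets, cubic action, quadratic pairs, groups of mixed type}

\begin{abstract}
Let $G=\langle A,B\rangle$ be a rank one group having a module $V$ with $[V,A,A,A]=0\ne[V,G,G,G]$. We determine the Moufang set of $G$, with no restriction on the characteristic or on the dimension. It belongs to a quadratic Jordan division algebra, to a pseudo-quadratic form of Witt index one, to an algebraic group of index ${}^{3}D_{4,1}^9$, ${}^{6}D_{4,1}^9$, ${}^2E_{6,1}^{35}$ or $E_{7,1}^{66}$, or to a group of mixed type $F_4$ in characteristic $2$. All of these occur. This proves Gr\"uninger's conjecture on cubic rank one groups in every characteristic other than $2$. In characteristic $2$ the conjecture is false, since the groups of index $F_{4,1}^{21}$ are cubic, and our list is its correct form.
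\end{abstract}
\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

Timmesfeld's abstract rank one groups \cite{T1} axiomatise the behaviour of two opposite root groups in an algebraic group of relative rank one.

\begin{definition}
A \emph{rank one group} is a group $G$ generated by two different non-trivial nilpotent subgroups $A$ and $B$ such that to each $a\in A^*$ there corresponds an element $\fb(a)\in B^*$ with $B^a=A^{\fb(a)}$.
\end{definition}

The conjugates of $A$ are the points of a Moufang set $\MM(G)$, whose little projective group is $G/Z(G)$. One way to approach these groups is through modules on which $A$ acts with small length.

\begin{definition}
A $\mathbb ZG$-module $V$ is \emph{quadratic} if $[V,A,A]=0\neq[V,G,G]$, and \emph{cubic} if $[V,A,A,A]=0\ne[V,G,G,G]$. We call $G$ quadratic or cubic if it has such a module. For a cubic module $V$ we put
\[A_0=A_0(V)=\{a\in A\mid [V,a,A]=0=[V,A,a]\}.\]
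\end{definition}

Note that we allow a cubic module to be quadratic. The group $A_0$ contains $A'$. It is a unipotent subgroup of the \emph{quadratic kernel} introduced in \cite{Gr}.

Timmesfeld \cite{T2} showed that quadratic rank one groups come from special quadratic Jordan division algebras. Cubic modules were investigated by Gr\"uninger \cite{Gr}, who obtained three theorems. A trivial quadratic kernel leads to a quadratic Jordan division algebra. A kernel of hermitian type leads to a unitary group. A kernel of commutative type leads to an anisotropic Freudenthal triple system, provided that the characteristic is not $2$ or $3$. He conjectured that a cubic rank one group is of Jordan type if $A$ is abelian, and that otherwise it is unitary or algebraic of index ${}^{3,6}D_{4,1}^9$, ${}^2E_{6,1}^{35}$ or $E_{7,1}^{66}$. (His list contains a second index of type $E_7$; but the groups of index $E_{7,1}^{78}$ have abelian root groups and are of Jordan type.) We read the conjecture as a statement about $\MM(G)$, and hence about $G/Z(G)$.

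For a kernel of commutative type, \cite{Gr} leaves open the characteristics $2$ and $3$, the triple systems of infinite dimension, and the question whether $E_{8,1}^{133}$ occurs. The Moufang sets attached to Freudenthal triple systems and structurable algebras are described in \cite{BDMS}. In arbitrary characteristic, Smet \cite{Sm} has classified the division hermitian cubic norm structures, which play the role of these triple systems, by means of Tits indices. Neither work is concerned with cubic modules, and we do not use their results.

Our first theorem is the complete classification.

\begin{maintheorem}\label{MT1}
A Moufang set is isomorphic to $\MM(G)$ for a cubic rank one group $G$ if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item the Moufang set $\MM(J)$ of a quadratic Jordan division algebra $J$;
\item the Moufang set $\MM(q)$ of an anisotropic pseudo-quadratic form $q$;
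\item the Moufang set of an algebraic group of index ${}^{3}D_{4,1}^9$, ${}^{6}D_{4,1}^9$, ${}^2E_{6,1}^{35}$ or $E_{7,1}^{66}$ over an arbitrary field;
\item the Moufang set of an anisotropic datum of mixed type $F_4$ in characteristic $2$ (see Definition \ref{datum}).
\end{enumerate}
If $G$ is cubic and $A$ is abelian, then $\MM(G)$ is as in {\rm(a)}.
\end{maintheorem}

The last family cannot be omitted.

\begin{maintheorem}\label{MT2}
Let $\mathbf F$ be an algebraic group of index $F_{4,1}^{21}$ over a field $\ell$ of characteristic $2$. The rank one group generated by the $\ell$-points of two opposite unipotent radicals of $\mathbf F$ is cubic, and its Moufang set lies in none of the families {\rm(a)--(c)}.
\end{maintheorem}

Such a group $\mathbf F$ exists whenever $\ell$ has an octonion division algebra, for instance if $\ell=\mathbb F_2(s,t)$. The root groups in (d) are $2$-groups. So Gr\"uninger's conjecture fails in characteristic $2$, and it holds in all other characteristics.

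For quadratic pairs and their root groups we use the terminology of \cite{T3} and \cite[Section 4.4]{Gr}. The next statement removes both the restriction on characteristic $3$ and the possibility $E_{8,1}^{133}$ from the final corollary of \cite{Gr}.

\begin{coro}\label{pairs}
Let $(M,G)$ be a quadratic pair over a field of characteristic not $2$, with $M=[M,G]$. Suppose that $G$ is generated by its root groups but not by two of them, and that any two different root groups generate a rank one group. Then $G$ is a rank one group, and $\MM(G)$ is as in {\rm(b)} or {\rm(c)}.
\end{coro}

Chapter 2 collects the results we quote. Chapter 3 provides the modules for (a)--(d) and proves Main Theorem \ref{MT2}. In Chapter 4 we pass to a simple module and separate the hermitian from the commutative type. Chapter 5 treats the hermitian type. The decomposition of the module, the maps $\rho$, $f$, $g$, and the outline of these two chapters come from \cite{Gr}. We give full proofs because we need the results in a sharper form, which is available for simple modules.

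The main work is in Chapter 6, on the commutative type. We show that $G$ spans a locally finite-dimensional algebra, using the reduction to sandwiches of Cohen, Steinbach, Ushirobira and Wales \cite{CSUW}. Zariski closures then replace the Freudenthal triple system. Their fields of definition are found from a quotient of the adjoint module, in the spirit of Pink \cite{P}.

\subsection*{Notation}
Groups and endomorphisms act on the right, $[v,a]=va-v$, and $A^*=A\setminus\{1\}$. We put $Z_2(V,A)=\{v\in V\mid [v,A,A]=0\}$. In a ring, $[r,s]=rs-sr$. Chapter numbers in \cite{Gr} refer to the arXiv version.

\chapter{Preliminaries}

\section{Rank one groups and Moufang sets}

The following facts can be found in \cite[Chapter I]{T1}, \cite{DW} and \cite[Chapter 2]{Gr}. For $a\in A^*$ the element $\mu(a)=\fb(a^{-1})\,a\,\fb(a)^{-1}$ interchanges $A$ and $B$. The \emph{Hua subgroup} $H=N_G(A)\cap N_G(B)$ is generated by the elements $\mu(a)^{-1}\mu(a')$. We fix $e\in A^*$ and put $\mu=\mu(e)$ and $h(a)=\mu^{-1}\mu(a)$. Then $G=\langle A,\mu\rangle$ and
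\begin{equation}\label{bruhat}
G=HA\cup AH\mu A=BHA\cup\mu HA.
\end{equation}
Define a permutation $\iota$ of $A^*$ by $\fb(a)=(a^\iota)^\mu$. Then $B^{a\mu^{-1}}=B^{a^\iota}$. Hence the pair $(A,\iota)$ determines $\MM(G)$, and also the automorphisms of $A$ induced by the elements $h(a)$. For $\MM(J)$ one has $A=(J,+)$ and $x^\iota=-x^{-1}$.

A normal subgroup $N$ of $G$ is central or satisfies $G=NA$, and the latter holds if $G/N$ is nilpotent. Consequently $A$ acts faithfully on every cubic module, and the image of $G$ is a rank one group with the same Moufang set.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{T2})} If $G$ is quadratic, then $A$ is abelian and $\MM(G)\cong\MM(J)$ for a special quadratic Jordan division algebra $J$.
\item {\rm(\cite[Chapters 5 and 7]{Gr})} If $G$ is cubic, it has a cubic module $V$ with $[V,G]=V$ and $C_V(G)=0$. If such a module has $A_0=1$, then $\MM(G)\cong\MM(J)$ for a quadratic Jordan division algebra $J$.
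\end{enumerate}
\end{theorem}

\section{Pseudo-quadratic forms}

We follow \cite[Chapter 11]{TW}. An \emph{involutory set} $(D,D_0,*)$ consists of a skew field $D$ with involution $*$ and an additive group $D_0$ of symmetric elements which contains $1$ and all traces $r+r^*$ and satisfies $r^*D_0r\subseteq D_0$ for all $r\in D$. A \emph{pseudo-quadratic form} on a right $D$-space $Y$ is a map $q\colon Y\to D/D_0$, together with a skew-hermitian form $\psi$, such that $q(vr)\equiv r^*q(v)r$ and $q(v+w)\equiv q(v)+q(w)+\psi(v,w)$.

Let $q$ be anisotropic. The Moufang set $\MM(q)$ of the sum of $q$ and a hyperbolic plane has root group $U(q)=\{(v,t)\in Y\times D\mid t\in q(v)\}$. With $e=(0,1)$ we have $(v,t)^{-1}=(-v,-t^*)$ and
\begin{gather}
(v,t)(w,u)=(v+w,t+u+\psi(v,w)),\qquad (v,t)^\iota=(v(t^*)^{-1},-t^{-1}),\label{pq1}\\
(w,u)^{h(v,t)}=(wt,t^*ut)\quad\text{if $w=0$ or $v\in\rad\psi$}.\label{pq2}
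\end{gather}
The unitary group acts on $D\oplus Y\oplus D$ by
\begin{equation}\label{natural}
(r,y,s)(v,t)=(r,\,y+vr^*,\,s+\psi(y,v)+rt),\qquad (r,y,s)\mu=(-s,y,r).
\end{equation}
The formulas for $\iota$ and $h$ are instances of the matrix computation in Lemma \ref{matrix}.

\section{Algebraic groups and groups of mixed type $F_4$}

For a cocharacter $\lambda$ of a connected reductive group $\bG$, let $P(\lambda)=Z(\lambda)U(\lambda)$ be the associated parabolic subgroup. Here $Z(\lambda)$ is the centraliser of $\lambda$, and $U(\lambda)$ is the product of the root groups of positive weight.

\begin{lemma}\label{dense}
Let $G$ be a Zariski dense rank one subgroup of $\bG$ with $A\le U(\lambda)$, $H\le Z(\lambda)$ and $B\le U(-\lambda)$. Then these three inclusions are dense.
\end{lemma}
\begin{proof}
The set $\mu HA$ lies in the proper closed subset $\mu P(\lambda)$. By \eqref{bruhat}, $BHA$ is therefore dense in the open cell $U(-\lambda)\times Z(\lambda)\times U(\lambda)$.
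\end{proof}

The following is read off from Tits' tables.

\begin{theorem}[{\cite[Table II]{Ti1}}]\label{tits}
Let $\bG$ be an absolutely almost simple $K$-group of $K$-rank one and absolute rank at least two. Suppose that $P(\lambda)$ is a minimal $K$-parabolic subgroup, where $\lambda$ is the coroot of the highest root. Then one of the following holds.
\begin{enumerate}
\item Up to central isogeny, $\bG$ is the special unitary group of the sum of a hyperbolic plane and an anisotropic pseudo-quadratic form $q$ over $(D,K,*)$. Here $D$ is a separable quadratic extension of $K$ or a quaternion division algebra over $K$, and $*$ is the standard involution.
\item The index of $\bG$ is ${}^{3,6}D_{4,1}^9$, ${}^2E_{6,1}^{35}$, $E_{7,1}^{66}$ or $E_{8,1}^{133}$. The dimension of $U(\lambda)$ is $9$, $21$, $33$ or $57$, respectively.
\end{enumerate}
\end{theorem}

Now let $\bG$ be of type $F_4$ over a field of characteristic $2$; see \cite[Section 7.1]{CGP} for the isogenies which follow. The Lie algebra $\fg$ has exactly one proper non-zero submodule $\fs$. It is defined over the ground field and is generated by the short root spaces. The modules $\fs$ and $\fg/\fs$ are simple of dimension $26$, with highest weights $\omega_4$ and $\omega_1$. Their non-zero weights are the short and the long roots, respectively. The action on $\fg/\fs$ defines the \emph{very special isogeny} $\pi$ onto another group of type $F_4$. It maps long root groups isomorphically onto short ones, and the long roots of the image pull back to the doubles of the short roots of $\bG$.

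The root system and the commutator relations give the following.
\begin{itemize}
\item If $\lambda$ is the coroot of a long root, the short roots have $\lambda$-weights $0,\pm1$, and the centre of $U(\lambda)$ has codimension $8$.
\item If $\lambda$ is the coroot of a short root $\beta$, the long roots have weights $0,\pm2$. The centre of $U(\lambda)$ is the product of the seven root groups of weight $2$, and its commutator group is $U_\beta$. The group $Z(\lambda)$ acts on the eight root groups of weight $1$, modulo the centre, by the spin representation of $B_3$.
\end{itemize}

\begin{definition}\label{datum}
A \emph{datum of mixed type $F_4$} consists of
\begin{itemize}
\item fields $k^2\subseteq K\subseteq k$ of characteristic $2$;
\item a $k$-group $\bG$ and a $K$-group $\oG$ of type $F_4$, and a very special $k$-isogeny $\pi\colon\bG\to\oG_k$;
\item a $k$-cocharacter $\lambda$ of $\bG$ which is the coroot of a long root, such that $\pi\lambda$ is defined over $K$.
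\end{itemize}
Put $\mathcal G=\{\gamma\in\bG(k)\mid\pi(\gamma)\in\oG(K)\}$, $A=\mathcal G\cap U(\lambda)$ and $B=\mathcal G\cap U(-\lambda)$. The datum is \emph{anisotropic} if $P(-\lambda)^a$ is opposite to $P(-\lambda)$ for every $a\in A^*$. In this case $\langle A,B\rangle$ is a rank one group by Proposition \ref{examples}, and its Moufang set is the \emph{Moufang set of the datum}.
\end{definition}

The groups $\mathcal G$ are forms of Tits' mixed groups \cite[10.3]{Ti2}. For $1<[k:K]<\infty$ this is the construction of the basic exotic pseudo-reductive groups in \cite[Chapter 7]{CGP}. Moufang sets arising from mixed groups of type $F_4$ were constructed by Callens and De Medts \cite{CDM}.

\section{Sandwiches and polynomial identities}

An element $E$ of a Lie algebra is a \emph{sandwich} if $[[X,E],E]=0=[[[X,E],X'],E]$ for all $X,X'$.

\begin{theorem}[Zel'manov and Kostrikin \cite{ZK}]\label{sandwich}
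Over any field, a Lie algebra generated by finitely many sandwiches is nilpotent.
\end{theorem}

\begin{theorem}[Kaplansky \cite{Ka}]\label{kaplansky}
A primitive algebra satisfying a polynomial identity is simple and of finite dimension over its centre.
\end{theorem}

\chapter{Examples of cubic modules}

\begin{prop}\label{examples}
Each Moufang set listed in Main Theorem \ref{MT1} belongs to a cubic rank one group.
\end{prop}
\begin{proof}
For (a) take the Tits--Kantor--Koecher module \cite[Section 4.3]{Gr}, and for (b) the module \eqref{natural}. In case (c) take a minuscule module of the simply connected group over an algebraic closure. The coroot of the highest root has only the weights $-1,0,1$ on it, so $[V,A,A,A]=0$. In each case $[V,G,G,G]\ne0$, because $G$ does not act as a nilpotent group.

Consider (d). The commutator group of $U(\pi\lambda)$ is defined over $K$ and is the isomorphic image of a long root group of $\bG$. Hence $A$ and $B$ are non-trivial. Let $a\in A^*$. By anisotropy, $P(-\lambda)^a=P(\lambda)^b$ for a unique $b\in U(-\lambda)(k)$, and $b\ne1$. The same existence and uniqueness statement in $\oG$ shows that $\pi(b)$ is $K$-rational. Thus $b\in B^*$ and
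\[B^a=\mathcal G\cap U(-\lambda)^a=\mathcal G\cap U(\lambda)^b=A^b.\]
So $\langle A,B\rangle$ is a rank one group. It acts faithfully on $\fs$, where $\lambda$ has the weights $-1,0,1$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
The field $\ell$ is infinite. We have $A=U(\lambda)(\ell)$, where $\lambda$ is the coroot of a short root $\beta$. On the faithful module $\operatorname{Lie}(\mathbf F)/\fs$ the weights of $\lambda$ are $-2,0,2$. Hence this module is cubic.

We have $1\ne A'\ne Z(A)$. This excludes (a), where $A'=1$, and (c), where $A'=Z(A)$. To exclude (b), let $H_Z$ be the group generated by all $\mu(z)^{-1}\mu(z')$ with $z,z'\in Z(A)^*$. Let $\Lambda$ be the subring of $\End(A/Z(A))$ generated by $H_Z$. This ring depends only on the Moufang set.

Suppose that $U(q)$ is not abelian. The commutator of $(v,t)$ and $(w,u)$ is $(0,\psi(v,w)+\psi(v,w)^*)$, and $\psi(v,Y)=D$ if $v\notin\rad\psi$. So the centre of $U(q)$ consists of the $(v,t)$ with $v\in\rad\psi$. By \eqref{pq2}, $H_Z$ acts on $Y/\rad\psi$ by scalars. Thus the ring $\Lambda$ of $\MM(q)$ has no zero divisors.

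In $\mathbf F$, the centres of $U(\lambda)$ and $U(-\lambda)$ generate the $\ell$-subgroup of type $B_4$ given by the roots of even weight. This subgroup contains $Z(\lambda)$, and $H_Z$ is the Hua subgroup of its dense rank one subgroup $\langle Z(A),Z(B)\rangle$. By Lemma \ref{dense}, $H_Z$ is dense in $Z(\lambda)$. It therefore acts absolutely irreducibly on $A/Z(A)\cong\ell^8$. Taking $z,z'\in U_\beta(\ell)$, we see that $H_Z$ contains $\lambda(\ell^*)$, which induces all non-zero scalars. Hence $\Lambda=\operatorname{Mat}_8(\ell)$, and this ring has zero divisors.
\end{proof}

\chapter{The structure of a simple cubic module}

In Chapters 4--6 we assume that $G$ is not quadratic. Thus $[V,A,A]=0$ implies $[V,G,G]=0$ for every module $V$.

Let $[V,A,A,A]=0$. For $v\in C_V(B)$ and $a\in A^*$ we have $v\mu(a)=va\,\fb(a)^{-1}\in C_V(A)$. Therefore
\begin{equation}\label{vmu}
v\mu(a)-[v,a]=v+[v,a,\fb(a)^{-1}]\in Z_2(V,A)\cap Z_2(V,B).
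\end{equation}

\begin{lemma}[cf.\ {\cite[Chapter 5]{Gr}}]\label{Q}
The group
\[Q(V)=(C_V(A)\cap Z_2(V,B))+(C_V(B)\cap Z_2(V,A))\]
is a submodule of $V$ with $[Q(V),G,G]=0$.
\end{lemma}
\begin{proof}
Each $\mu(a)$ interchanges the two summands. If $v$ is in the second summand, then \eqref{vmu} shows that $[v,a]$ is in the first. So $Q(V)$ is invariant under $\langle A,\mu\rangle=G$, and $[Q(V),A,A]=0$.
\end{proof}

\begin{lemma}\label{simple}
If $V$ is cubic and $A_0(V)\neq1$, then there is a simple cubic module $V'$ with $A_0(V)\le A_0(V')$.
\end{lemma}
\begin{proof}
Let $\cE$ be the image of $\mathbb ZG$ in $\End V$. Let $I$, $I_A$, $I_B$ be the images of the augmentation ideals of $G$, $A$, $B$. Any simple $\cE$-module on which $G$ acts non-trivially has the required properties. Suppose there is none. Then $I$ lies in the Jacobson radical of $\cE$.

Take $z\in A_0(V)^*$ and put $u=\mu(z)-(z-1)$. This element of $1+I$ is a unit. Let $r\in I_B^2$. In the right module $\cE$, the element $r$ is fixed by $B$. As $(z-1)I_A=0$, the element $ru$ is fixed by $A$, and by \eqref{vmu} it lies in $Q(\cE)$. Hence $rI^2=ruI^2=0$.

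By conjugation, $I_A^2I^2=0$. So the module $\cE/\{r\mid rI^2=0\}$ is annihilated by $I_A^2$, and hence by $I^2$. Thus $I^4=0$, and $G/C_G(V)$ is nilpotent. But then $G=C_G(V)A$ and $[V,G,G,G]=0$, a contradiction.
\end{proof}

From now on $V$ is a simple cubic module with $A_0\neq1$. We choose $e\in A_0^*$ and replace $G$ by its image in $\GL(V)$. Note that $A\ne A_0$, as $G$ is not quadratic. Put
\[V_-=C_V(B),\qquad V_0=Z_2(V,A)\cap Z_2(V,B),\qquad V_+=C_V(A).\]

\begin{lemma}\label{matrix}
We have $V=V_-\oplus V_0\oplus V_+$, and $H$ acts diagonally. The groups $V_-$ and $V_+$ can be identified with one group $W$ in such a way that the following holds.
\begin{enumerate}
\item The elements $a\in A$ and $\mu$ have the matrices
\[a=\begin{pmatrix}1&x_a&\rho_a\\0&1&y_a\\0&0&1\end{pmatrix},\quad
\mu=\begin{pmatrix}0&0&1\\0&1&0\\-1&0&0\end{pmatrix},\quad
a^\mu=\begin{pmatrix}1&0&0\\-y_a&1&0\\-\rho_a&x_a&1\end{pmatrix}.\]
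We write $a=(x_a,y_a,\rho_a)$. If $a\ne1$, then $\rho_a$ is invertible.
\item Let $a=(x,y,\rho)\ne1$, and put $\rho^*=\rho_a^*=-\rho_{a^{-1}}=\rho-xy$. Then
\[a^\iota=(\rho^{-1}x,\ y(\rho^*)^{-1},\ -\rho^{-1}),\qquad h(a)=\diag((\rho^*)^{-1},\ 1-y\rho^{-1}x,\ \rho).\]
\item $W$ is a simple module for the ring $S$ generated by all $\rho_a$. Moreover $V_0=\sum_aWx_a$, $\bigcap_a\ker y_a=0$, and $A_0=\{a\mid x_a=0,\ y_a=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $V$ is simple and $[V,G]=V$, we have $Q(V)=0$. Hence the sum $V_-+V_0+V_+$ is direct. It is non-zero and $\mu$-invariant, and it is $A$-invariant by \eqref{vmu}. So it equals $V$. Formula \eqref{vmu} also shows that $a$ has the stated shape, where $\rho_a\colon V_-\to V_+$ is the restriction of $\mu(a)$ for $a\neq1$. Likewise, $B$ is lower unitriangular.

Let $u,v,w$ be the entries of $\fb(a)^{-1}$ in the positions $(2,1)$, $(3,2)$, $(3,1)$. The matrix $\mu(a)$ is antidiagonal. So $a\,\fb(a)^{-1}=\fb(a^{-1})^{-1}\mu(a)$ vanishes above the antidiagonal and agrees with $\mu(a)$ on it. This gives $x+\rho v=0$, $u+yw=0$ and $1+xu+\rho w=0$. Hence
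\[v=-\rho^{-1}x,\qquad w=-(\rho^*)^{-1},\qquad u=y(\rho^*)^{-1},\]
and the antidiagonal of $\mu(a)$ is $(\rho,\,1-y\rho^{-1}x,\,-(\rho^*)^{-1})$. Since $[V,e,A]=0$, we have $x_e=0$. Identifying $V_-$ with $V_+$ by $\rho_e$, we obtain (a) and (b).

We have $x_ay_b=\rho_{ab}-\rho_a-\rho_b\in S$. So for an $S$-submodule $W'$ of $W$, the group $W'\oplus\sum_aW'x_a\oplus W'$ is invariant under $A$ and $\mu$. This proves the first two claims in (c). The third holds since $V_0\cap C_V(A)=0$, and the fourth follows from the second.
\end{proof}

Write $\bar a=(x_a,y_a)$ and $\oA=\{\bar a\mid a\in A\}\cong A/A_0$. Define biadditive maps
\[f(a,b)=x_ay_b=\rho_{ab}-\rho_a-\rho_b,\qquad g(a,b)=f(a,b)-f(b,a),\]
which depend only on $\bar a$ and $\bar b$. By Lemma \ref{matrix}(c), $f\neq0$.

Let $J=\{\rho_z\mid z\in A_0\}$, and let $R$ be the ring generated by $J$. For $t\in J$ put $z_t=(0,0,t)$. Then $J$ is an additive group which contains $1$ and the inverses of its non-zero elements. The commutator of $a$ and $b$ is $z_{g(a,b)}$, so $g$ takes values in $J$. Since $\rho_{az_t}=\rho_a+t$, we have $\rho_a\in J$ only if $a\in A_0$. For $0\ne t\in J$ we put
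\begin{equation}\label{lambda}
\lambda(t)=h(z_t)=\diag(t^{-1},1,t),\qquad\text{so that}\quad (x,y,\rho)^{\lambda(t)}=(tx,yt,t\rho t).
\end{equation}
Conjugating $z_t$ by $h(a)$ and by $h(az_s)$ gives
\begin{equation}\label{inJ}
\rho_a^*t\rho_a\in J,\qquad \rho_a^*ts+st\rho_a\in J\qquad(a\in A,\ s,t\in J).
\end{equation}
In particular $J$ contains $\rho_a+\rho_a^*$, and it contains $sts$ and $stu+uts$ for $s,t,u\in J$.

\begin{prop}\label{dichotomy}
One of the following holds.
\begin{itemize}
\item[(H)] $S=R$, and the commutators $[s,t]$ with $s,t\in J$ generate $R$ as an ideal.
\item[(C)] $R$ is a field contained in the centre of $S$, and $J=R$ if $\chr R\neq2$.
\end{itemize}
\end{prop}
We say that $V$ is of \emph{hermitian} or of \emph{commutative type}, respectively.
\begin{proof}
Let $\rho=\rho_a$ and $\tau=\rho+\rho^*\in J$. For $t\in J$ we have
\begin{equation}\label{der}
\tau t+[t,\rho]=\rho^*t+t\rho\in J.
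\end{equation}
So $[R,\rho]\subseteq R$, and $I_a=\{r\in R\mid\rho r\in R\}$ is an ideal of $R$. It contains $[t,\rho]$, because $\rho^*[t,\rho]=\rho^*t\rho-\rho^*\rho t\in R$. It contains $[s,t]$, because $\rho[s,t]\equiv\rho^*ts+st\rho$ modulo $R$. If $I_a\cap J\ne0$, then $I_a=R$ and $\rho\in R$. Hence:
\begin{equation}\label{either}
\text{if $[J,\rho]\subseteq J$, then $\rho$ lies in $R$ or centralises $R$.}
\end{equation}
Let $\mathfrak c$ be the ideal generated by all $[s,t]$. If $\mathfrak c\cap J\neq0$, then every $I_a$ equals $R$, and (H) holds. Assume that $\mathfrak c\cap J=0$.

Suppose first that $\chr V\ne2$. Then $J$ is $2$-divisible, since $t/2=(2t^{-1})^{-1}$. So $S$ is generated by $R$ and the $\rho_a$ with $\tau=0$, and \eqref{either} applies to these. Let $c=[s,t]$. The elements
\[[c,u]=(stu+uts)-(tsu+ust)\quad(u\in J),\qquad c^2=(st+ts)^2-2(st^2s+ts^2t)\]
lie in $\mathfrak c\cap J=0$. Thus $c$ is central in $R$, hence in $S$, and $c=0$ by Schur's lemma. So $R$ is central in $S$, and $st=(st+ts)/2\in J$. This gives (C).

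Now let $\chr V=2$. Then $[s,t]=st+ts\in\mathfrak c\cap J$. So $R$ is commutative, and $r^2\in J$ for all $r\in R$. Also $a^2=z_\tau$. If $A$ has exponent $2$, then $R$ is central in $S$ by \eqref{der} and \eqref{either}. By Schur's lemma $R$ is a domain. Since it has its squares in $J$, it is a field.

Otherwise choose $a$ with $a^2\neq1$. Replacing $e$ by $z_t$ multiplies every $\rho_b$ by $t^{-1}$, and it changes neither $R$ nor $S$. We may therefore assume that $e=a^2$, that is, $\tau=f(a,a)=1$. By \eqref{der} and \eqref{either}, $\rho$ centralises $R$. For $r\in R$, \eqref{lambda} provides $b\in A$ with $\bar b=(r\rho^{-1}x_a,\,y_a(\rho^*)^{-1}r)$. Then
\[g(a,b)=r((\rho^*)^{-1}+\rho^{-1})=r(\rho^*\rho)^{-1}\in J.\]
Hence $R=J$ is a field. For each $c\in A$ we now have $I_c=R$ or $I_c=0$, and in both cases $\rho_c$ centralises $R$.
\end{proof}

\chapter{Quadratic kernels of hermitian type}

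\begin{theorem}\label{hermitian}
Let $V$ be of hermitian type. Then $R$ is a non-commutative skew field with an involution $*$ which maps $\rho_a$ to $\rho_a^*$, and $(R,J,*)$ is an involutory set. The group $\oA$ is a right $R$-space, and $q(\bar a)=\rho_a+J$ is an anisotropic pseudo-quadratic form with skew-hermitian form $f$. The map $a\mapsto(\bar a,\rho_a)$ is an isomorphism $A\to U(q)$ compatible with $\iota$. In particular $\MM(G)\cong\MM(q)$. Moreover $A'\ne1$, and $\{\rho_z\mid z\in A'\}$ is the set of all traces.
\end{theorem}
\begin{proof}
The ring $R=S$ is primitive, hence prime. Write $r\in R$ as a sum $\sum w_i$ of words in $J$, and let $r'$ be the sum of the reversed words. By \eqref{lambda}, $(r'x_a,y_ar)\in\oA$ for all $a\in A$. So the additive span $\mathfrak f$ of the values of $f$ is a non-zero ideal of $R$.

\emph{Step 1: the involution.} Suppose that $y_c=0$ and $x_c\neq0$. Choose $b$ with $f(c,b)\ne0$. Then $f(c,b)=g(c,b)$ is a unit in $J$. Replacing $y_b$ by $y_br$ gives $f(c,b)R\subseteq J$. Hence $J=R$ contains $\rho_c$, a contradiction. So $y_c=0$ implies $x_c=0$.

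If $r=0$, we obtain $r'x_a=0$ for all $a$. Thus $r'\mathfrak f=0$, and $r'=0$. Therefore $r\mapsto r^\dagger=r'$ is a well-defined involution of $R$ which fixes $J$ elementwise. The rule $\bar ar=(r^\dagger x_a,y_ar)$ makes $\oA$ an $R$-module on which $f$ is sesquilinear.

Let $\rho=\rho_a$ and $\delta=\rho^\dagger-\rho^*$. Since $\rho+\rho^*$ is symmetric, $(\rho^*)^\dagger=\rho-\delta$. The symmetry of $\rho^*ts+st\rho$ now reads $\delta ts=st\delta$. Taking $s=1$, we see that $\delta$ is central. Then $\delta[s,t]=0$ for all $s,t\in J$, and $\delta=0$ by (H). From here on we write $*$ for $\dagger$. From $\rho_a^*=\rho_a-f(a,a)$ and $f(a,b)=\rho_{ab}-\rho_a-\rho_b$ we get $f(a,b)^*=-f(b,a)$.

\emph{Step 2: traces.} Suppose that $g=0$. Then $f(a,b)r=r^*f(a,b)$ for all $a,b,r$. This gives $f(a,b)rs=f(a,b)sr$, which is impossible in a non-commutative prime ring with $\mathfrak f\neq0$. So $\mathfrak f$ contains a unit $g(a,b)$, and $\mathfrak f=R$. As $g(a,b)=f(a,b)+f(a,b)^*$, the traces are exactly the elements $\rho_z$ with $z\in A'$. In particular they lie in $J$. Together with \eqref{inJ}, this gives $r^*Jr\subseteq J$ for all $r\in R$.

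Let $r=\sum w_i$ as above. For each $i$ there is a conjugate $a_i$ of $a$ of the form $(w_i^*x_a,\,y_aw_i,\,w_i^*\rho w_i)$. The product $b$ of the $a_i$ satisfies $\bar b=\bar ar$ and
\[\rho_b=\sum_iw_i^*\rho w_i+\sum_{i<j}w_i^*(\rho-\rho^*)w_j\equiv r^*\rho r\pmod J,\]
because $-w_i^*\rho^*w_j$ and $w_j^*\rho w_i$ differ by a trace. Multiplying $b$ by an element of $A_0$, we may assume that $\rho_b=r^*\rho r$.

\emph{Step 3: $R$ is a skew field.} Fix $a\notin A_0$. If $\bar ar\neq0$, then $r^*\rho_ar$ is invertible by Step 2, so $r$ has a left inverse. Hence for every $r\in R$, one of $r$ and $1-r$ has a left inverse. It follows that $0$ and $1$ are the only idempotents, and so left inverses are inverses. Thus $R$ is local. A primitive local ring is a skew field.

By Step 2, $q$ is a pseudo-quadratic form. It is anisotropic because $\rho_a\in J$ forces $\bar a=0$. The group law of $A$ and the formula for $a^\iota$ in Lemma \ref{matrix} are exactly \eqref{pq1}.
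\end{proof}

\chapter{Quadratic kernels of commutative type}

Let $V$ be of commutative type, and write $K=R$. The maps $y_b$ embed $V_0=\sum Wx_a$ as a $K$-subspace in a product of copies of $W$. So $V$ is a $K$-space on which $G$ acts linearly. By \eqref{lambda}, $\oA$ is a $K$-space, and $f$ and $g$ are $K$-bilinear. Put
\[N(a)=\rho_a^*\rho_a\in J,\qquad T(a)=(\rho_a^*x_a,\,y_a\rho_a).\]
Since $\rho_a+\rho_a^*\in K$, the elements $\rho_a$ and $\rho_a^*$ commute. For $a\ne1$, Lemma \ref{matrix} gives
\begin{equation}\label{NT}
N(a)\neq0,\qquad e^{h(a)}=z_{N(a)},\qquad T(a)=N(a)\overline{a^\iota}\in\oA.
\end{equation}

\begin{lemma}\label{first}
\begin{enumerate}
\item We have $g(a,T(a))=(\rho_a-\rho_a^*)^2$.
\item If $Z(A)\neq A_0$, then $\chr K=2$, and $\rho_a^*=\rho_a$ for all $a\in Z(A)$.
\item If $A$ is not abelian, then $J=K$ and $A'=A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
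Part (a) follows from $x_ay_a=\rho_a-\rho_a^*$. Let $\tau=\rho_a+\rho_a^*$. If $\chr K\ne2$ and $a\notin A_0$, then $\rho_a-\rho_a^*=2(\rho_a-\tau/2)$ is invertible. If $\chr K=2$, then $\rho_a-\rho_a^*=\tau\in K$. So (b) follows from (a). Finally, a non-zero $K$-bilinear map $g$ with values in $J$ takes every value in $K$.
\end{proof}

\section{Abelian root groups and finite fields}

\begin{prop}\label{abelian}
If $A$ is abelian, then $\MM(G)\cong\MM(J')$ for a special quadratic Jordan division algebra $J'$.
\end{prop}
\begin{proof}
By Lemma \ref{first}, $\chr K=2$, the group $A$ has exponent $2$, and $N(a)=\rho_a^2$. We have $|J|>2$, since $N(a)$ and $N(ae)=N(a)+1$ are non-zero for $a\notin A_0$. The map $f$ is symmetric, and $g(T(a),b)=0$ says that
\begin{equation}\label{comm}
[\rho_a,f(a,b)]=0.
\end{equation}
Hence
\[P(a,b):=N(ab)+N(a)+N(b)=[\rho_a,\rho_b]+f(a,b)^2.\]
We claim that $P$ is biadditive. We have
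\[P(aa',b)+P(a,b)+P(a',b)=[\rho_b,f(a',a)]+[f(b,a'),f(b,a)]=:\xi.\]
Applying \eqref{comm} to the pair $(b\,a'^{\lambda(t)},a)$ gives $t\xi+t^2\eta=0$ for all $0\neq t\in J$, where $\eta$ does not depend on $t$. As $|J|>2$, we get $\xi=0$.

So $N$ extends to a quadratic form on $A\otimes_{\mathbb F_2}K$ with polar form $P$. For $a\neq1$ we have $\rho_{a^\iota}=\rho_a/N(a)$ and $f(a^\iota,b)=\rho_a^{-1}f(a,b)$. By \eqref{comm},
\[N(a^\iota)=N(a)^{-1},\qquad P(a^\iota,b)=P(a,b)/N(a).\]
Thus $a^\iota\otimes1-a\otimes N(a)^{-1}$ lies in the subspace $\{v\in\rad P\mid N(v)=0\}$. Factor out this subspace, and form the Clifford algebra of the quotient. The group $A$ embeds in its additive group, because $a^2=N(a)\neq0$ there for $a\ne1$. Also $a^\iota=a^{-1}$ in this algebra, and $e$ is central with $e^2=1$.

Therefore $J'=Ae$ is an additive group which contains $1$ and the inverses of its non-zero elements. By Hua's identity, it is a special quadratic Jordan division algebra. The map $a\mapsto ae$ carries $\iota$ to inversion.
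\end{proof}

For the rest of the chapter $A$ is not abelian. Thus $J=K$ and $A_0=A'$. We put $a^{\lambda(0)}=1$, so that $a^{\lambda(t)}=(tx_a,ty_a,t^2\rho_a)$ for all $t\in K$.

\begin{prop}\label{finite}
If $K$ is finite, then $\MM(G)\cong\MM(q)$ for a pseudo-quadratic form $q$.
\end{prop}
\begin{proof}
Suppose that $a\in Z(A)\setminus A_0$. By Lemma \ref{first}, $\chr K=2$ and $\rho_a^2=N(a)=t^2$ for some $t\in K$. Then $\rho_a+t$ is not invertible, which is absurd. So $g$ is non-degenerate.

Let $\bar a_1,\dots,\bar a_m$ be linearly independent. The function $N(a_1^{\lambda(t_1)}\cdots a_m^{\lambda(t_m)}z_s)$ is a polynomial of degree at most $4$ in $m+1$ variables. Its coefficients can be taken in $K$, after applying a $K$-linear projection $S\to K$. It vanishes only at the origin, so $m\le3$ by Chevalley's theorem. As $g$ is alternating, $\dim\oA=2$.

Take $a\notin A_0$ and $\rho=\rho_a$. Since $N(az_t)\neq0$ for all $t$, the polynomial $X^2-(\rho+\rho^*)X+N(a)$ has no root in $K$. So $D=K[\rho]$ is a separable quadratic extension, and $\rho^*$ is the conjugate of $\rho$. By Lemma \ref{first}(a), $\bar a$ and $T(a)$ form a basis of $\oA$. Hence $\oA$ consists of the elements $\bar ar=(r^*x_a,y_ar)$ with $r\in D$, and $f(\bar ar,\bar ar')=r^*(\rho-\rho^*)r'$.

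The group $A$ is generated by $A_0$ and the $\lambda(K^*)$-conjugates of $a$ and $a^\iota$. So every $\rho_b$ lies in $D$, and $\rho_b^*$ is its conjugate. If $\bar b=\bar ar$, then $\rho_b-\rho_b^*=f(b,b)$ shows that $\rho_b\equiv r^*\rho r$ modulo $K$. Thus $q(\bar b)=\rho_b+K$ is an anisotropic pseudo-quadratic form, and Lemma \ref{matrix} gives \eqref{pq1}.
\end{proof}

From now on $K$ is infinite, and $\Omega$ is an algebraic closure of $K$.

\section{Local finiteness}

Let $\cE$ be the $K$-algebra generated by $G$ in $\End_KV$. Put $n=e-1$ and $n^-=n^\mu$. Then $A_0=1+Kn$, and we put $B_0=B'=1+Kn^-$. The elements $-nn^-$ and $-n^-n$ are the projections onto $V_-$ and $V_+$. So $\cE$ is graded by the degrees $-2,\dots,2$, and $\lambda(t)$ acts on the component of degree $i$ by $t^i$. We identify $\bar a$ with the component of degree one of $a$. Then $[\bar a,\bar b]=g(a,b)n$ and
\begin{equation}\label{conj}
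(n^-)^a=\begin{pmatrix}\rho_a^*&\rho_a^*x_a&N(a)\\y_a&y_ax_a&y_a\rho_a\\-1&-x_a&-\rho_a\end{pmatrix}.
\end{equation}
The components of this matrix of degrees $-2,-1,1,2$ are $n^-$, $-\bar a^\mu$, $T(a)$ and $N(a)n$.

Let $L$ be the $K$-span of the $G$-conjugates of $n$. By \eqref{bruhat}, it is spanned by $n$ and the matrices \eqref{conj}. It is graded because $K$ is infinite, and $L_2=Kn$, $L_1=\oA$, $L_{-1}=\oA^\mu$, $L_{-2}=Kn^-$. For every conjugate $E$ of $n$ and every $X\in L$ we have
\begin{equation}\label{extremal}
E^2=0,\qquad EXE\in KE,\qquad X^{1+tE}=X+t[X,E]-t^2EXE.
\end{equation}
Hence $L$ is a Lie algebra.

In what follows, $\Sigma$ ranges over the finite subsets of $A$ which contain two non-commuting elements. Put
\[G_\Sigma=\langle A_0,\,B_0,\,B_0^a\mid a\in\Sigma\rangle,\qquad A_\Sigma=A\cap G_\Sigma,\]
and let $\cE_\Sigma$ be the $K$-algebra generated by $G_\Sigma$.

\begin{lemma}\label{local}
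\begin{enumerate}
\item $A_\Sigma$ contains $\Sigma$ and is invariant under $\lambda(K^*)$ and $\iota$. The group $G_\Sigma$ is a rank one group with unipotent subgroups $A_\Sigma$ and $A_\Sigma^\mu$.
\item $\cE_\Sigma$ has finite dimension over $K$.
\end{enumerate}
In particular $G$ is generated by the conjugates of $A_0$, and $\cE$ is the directed union of the algebras $\cE_\Sigma$.
\end{lemma}
\begin{proof}
(a) The commutator argument used here is taken from \cite[Chapter 9]{Gr}. The group $\langle A_0,B_0\rangle$ contains $\mu$ and $\lambda(K^*)$. So $\oA_\Sigma$ is a $K$-subspace of $\oA$. Suppose that $c\in A$ and $B_0^c\le G_\Sigma$. Then $\lambda(t)^c\in\langle A_0,B_0^c\rangle\le G_\Sigma$. The element $\lambda(t)^{-1}\lambda(t)^c$ of $A_\Sigma$ has image $(1-t)\bar c$ in $\oA$. Hence $c\in A_\Sigma$.

This applies to every $c\in\Sigma$. It also applies to $c=a^\iota$ for $a\in A_\Sigma^*$, since $B_0^{a^\iota}=B_0^{a\mu^{-1}}$. So $\fb(a)\in G_\Sigma$, and intersecting $B^a=A^{\fb(a)}$ with $G_\Sigma$ proves (a).

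(b) Let $L'$ be the Lie algebra generated by $n$, $n^-$ and the $(n^-)^a$ with $a\in\Sigma$. Let $E$ be one of these generators, and let $X,X'\in L'$ with $EXE=\xi E$ and $EX'E=\xi'E$. Multiplying out gives
\begin{align*}
[[X,E],E]&=-2\xi E,\\
[[[X,E],X'],E]&=\xi'[X,E]+\xi[X',E]-E[X,X']E.
\end{align*}
Filter $L'$ by the length of commutators in the generators. By \eqref{extremal}, the right hand sides have smaller length than the left hand sides. So the associated graded Lie algebra is generated by finitely many sandwiches. By Theorem \ref{sandwich}, $L'$ has finite dimension.

By \eqref{extremal}, $L'$ is $G_\Sigma$-invariant, and it is the span of the $G_\Sigma$-conjugates of $n$. So it has a basis $E_1,\dots,E_d$ with $E_i^2=0$. The algebra $\cE_\Sigma$ is generated by $L'$. By the Poincar\'e--Birkhoff--Witt theorem, it is spanned by the products $E_{i_1}\cdots E_{i_j}$ with $i_1<\dots<i_j$.
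\end{proof}

\section{The Zariski closure}\label{closure}

This section does not use the simplicity of $V$. Its definitions and results apply to each $G_\Sigma$ as well as to $G$.

\begin{definition}\label{classical}
We call $A$ \emph{classical} if there are
\begin{itemize}
\item a separable quadratic extension $D$ of $K$, or a quaternion division algebra $D$ over $K$, with its standard involution $*$;
\item a right $D$-space structure on $\oA$ extending the $K$-structure, and an anisotropic pseudo-quadratic form $q\colon\oA\to D/K$;
\item a map $\sigma\colon A\to D$ with $\sigma(z_t)=t$, such that $a\mapsto(\bar a,\sigma(a))$ is an isomorphism $A\to U(q)$ compatible with $\iota$.
\end{itemize}
\end{definition}

\begin{lemma}\label{switch}
Suppose that $Z(A)\ne A'$ and that $G$ has a cubic module $M'$ with $Z(A)\le A_0(M')$. Then $A$ is classical.
\end{lemma}
\begin{proof}
By Lemma \ref{simple} we may take $M'$ simple. By Lemma \ref{first}(c), it is not of commutative type. Apply Theorem \ref{hermitian} to $M'$, with the same $e$. We obtain a non-commutative skew field $D$ with involution, and an isomorphism of $A$ with the group of pairs $(v,t)$ of a pseudo-quadratic space. Let $\sigma(a)$ be the second coordinate of $a$.

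The element $\sigma(z_t)$ is the action of $\lambda(t)$ on $C_{M'}(A)$. Since $\lambda$ is multiplicative and centralises $H$, the map $t\mapsto\sigma(z_t)$ embeds $K$ in the centre of $D$. By Theorem \ref{hermitian}, its image is the set of traces. Writing $1=u+u^*$, we see that $r^*r=r^*ur+(r^*ur)^*\in K$ for all $r\in D$. Hence $D$ is a quaternion algebra over $K$, and $*$ is its standard involution.

Define $\bar ar$ to be the class of $(vr,r^*tr)$ in $A/A'=\oA$, where $a=(v,t)$. This is additive in $a$. It is also additive in $r$, since the second coordinates to be compared differ by the trace of $r_2^*tr_1$. So $\oA$ becomes a $D$-space, and by \eqref{pq2} this extends its $K$-structure. The map $q(\bar a)=\sigma(a)+K$ is a pseudo-quadratic form. It is anisotropic because $\sigma(a)=0$ only for $a=1$. Finally, $a^\iota=(v(t^*)^{-1},-t^{-1})$ has class $\bar a(t^*)^{-1}$, because $-t^{-1}\equiv(t^*)^{-1}$ modulo $K$.
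\end{proof}

For the rest of this section, let $M$ be a simple $\cE\otimes_K\Omega$-module of finite dimension with $Mn\neq0$. Such a module exists for each $G_\Sigma$, since $\cE_\Sigma$ has finite dimension and contains the non-zero idempotent $-n^-n$. We use the same names for elements of $\cE$ and for their images in $\End_\Omega M$. The module $M$ is graded like $V$, and $\lambda$ extends to a cocharacter with weights in $\{-1,0,1\}$.

Let $\bG$ be the Zariski closure of $G$ in $\GL(M)$. Put $\bU=U(\lambda)$ and $\bA_0=1+\Omega n$. For $u\in\bU$, let $u_1$ be the component of degree one. We write $\rk g$ for the rank of the alternating form $g$ on $\oA$.

\begin{lemma}\label{G}
\begin{enumerate}
\item $\bG$ is almost simple, and $A$ is dense in $\bU$. The group $\bA_0$ is a root group $U_\alpha$ with $\alpha^\vee=\lambda$.
\item The highest weight of $M$ is fundamental, and $\bG$ is not of type $E_8$. Either $\alpha$ is long, or $\bG$ is of type $C_m$ with $m\ge3$. If $\bG$ is of type $F_4$, the highest weight is $\omega_4$.
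\item The map $u\mapsto u_1$ sends $\bU$ onto the $\Omega$-span of $\oA$, and $\dim\bU/Z(\bU)=\rk g$. If $\bG$ is of classical type, its rank is at most $\rk g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The group $\bG$ is generated by conjugates of $\bA_0$ and acts irreducibly. So it is connected and semisimple. By Lemma \ref{dense}, $A$ is dense in $\bU$ and $H$ is dense in $Z(\lambda)$. Hence a maximal torus of $Z(\lambda)$ normalises $\bA_0$ and $1+\Omega n^-$, so these are root groups. They generate a copy of $\operatorname{SL}_2$ with diagonal torus $\lambda$. Thus they are opposite, and $\lambda=\alpha^\vee$. All conjugates of $\bA_0$ lie in one simple factor, which must be $\bG$.

(b) Choose the simple roots so that $\lambda$ is dominant. Then every simple coroot occurs in $\alpha^\vee$ with positive coefficient. The highest weight $\chi\ne0$ of $M$ satisfies $\langle\chi,\alpha^\vee\rangle\le1$. So $\chi$ is a fundamental weight whose simple coroot has coefficient $1$ in $\alpha^\vee$. There is no such coefficient for $E_8$, nor for a short root $\alpha$ in $G_2$ or $F_4$. For a long root in $F_4$ we get $\chi=\omega_4$. A short root $\alpha$ in $B_m$ with $m\geq2$ gives an abelian group $\bU$. This is impossible, as $A'=A_0$ acts non-trivially on $M$.

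(c) The map $u\mapsto u_1$ is a homomorphism of algebraic groups, and the image of $A$ is the $K$-subspace $\oA$. This proves the first claim. The commutator of $u$ and $u'$ is $1+[u_1,u_1']$, which proves the second. Now recall that $\bU$ is not abelian. The dimension of $\bU/Z(\bU)$ is $2m-2$ for $A_m$, and for $C_m$ with $\alpha$ long; here $m\geq2$. In the remaining classical cases it is at least $4m-8$, and $m\geq3$.
\end{proof}

Let $\fm=\bigoplus\fm_i$ be the $\Omega$-span of $L$ in $\End_\Omega M$. The form $g$ extends to $\fm_1$ by $[X,X']=g(X,X')n$. Define a linear form $\phi$ on $\fm$ by $nXn=\phi(X)n$, and put
\[\fn=\{X\in\fm\mid\phi(X^\gamma)=0\text{ for all }\gamma\in G\}.\]
This is a $\bG$-submodule, and it is proper because $\phi(n^-)=-1$. Let $\pi$ be the representation of $\bG$ on $\fm/\fn$, and put $\oG=\pi(\bG)$.

\begin{lemma}\label{rational}
\begin{enumerate}
\item The image of $L$ is a $K$-structure on $\fm/\fn$. The group $\oG$ and the cocharacter $\pi\lambda$ are defined over $K$, and $\pi(G)\le\oG(K)$.
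\item $\fn\cap\fm_1$ is the radical of $g$ on $\fm_1$.
\item For $u\in\bU$, the component of degree $-1$ of $(n^-)^u$ is $-u_1^\mu$. For $X\in\fm_1$ and $s\in\Omega$ we have $(X^\mu)^{1+sn}=X^\mu-sX$.
\item If $u\in\bU$ and $\pi(u)\in\oG(K)$, then $u_1\in\oA+(\fn\cap\fm_1)$. If $\pi(1+sn)\in\oG(K)$, then $s\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $X\mapsto(\phi(X^\gamma))_{\gamma\in G}$ embeds $\fm/\fn$ in $\Omega^G$ and sends $L$ into $K^G$. So $K$-independent elements of the image of $L$ are $\Omega$-independent. The group $G$ preserves this $K$-structure, and the closure of a set of $K$-points is defined over $K$.

(b) The form $\phi$ is invariant under $A$, and it is invariant under $H$ up to scalars. By \eqref{bruhat}, an element $X^\mu$ with $X\in\fm_1$ lies in $\fn$ if and only if $\phi(X^{\mu b})=0$ for all $b\in B$. For $b=c^\mu$ we have $X^{\mu b}=(X+g(X,\bar c)n)^\mu$. Hence $\phi(X^{\mu b})=-g(X,\bar c)$.

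Part (c) follows by multiplying matrices. Part (d) follows from (c), where for the second claim we take $X\in\oA$ outside the radical of $g$.
\end{proof}

\begin{prop}\label{three}
One of the following holds.
\begin{enumerate}
\item $A$ is classical.
\item $\MM(G)$ is as in Main Theorem \ref{MT1}{\rm(c)}, and $\rk g\le32$.
\item $\chr K=2$, $Z(A)\neq A_0$, the group $\bG$ is of type $F_4$, and $\rk g=8$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Case 1: $Z(A)\ne A_0$.} Then $\chr K=2$ by Lemma \ref{first}, and $Z(A)\le Z(\bU)$ by density. If $\bG$ is of type $F_4$, we have (c). Otherwise we find a module as in Lemma \ref{switch}, which gives (a).

If $\bG$ is simply laced or of type $G_2$, then $Z(\bU)=\bA_0$, and $M'=M$ will do. A long root $\alpha$ in $C_m$ gives an abelian group $\bU$ in characteristic $2$. So there remain $B_m$ with $\alpha$ long and $C_m$ with $\alpha$ short, where $m\geq3$. In both cases $\bG$ maps onto $\operatorname{Sp}_{2m}$. (For $C_m$, the proof of Lemma \ref{G}(b) shows that $M$ is the natural module.) In the usual coordinates, $\lambda$ becomes $\varepsilon_1+\varepsilon_2$, and $Z(\bU)$ is mapped onto the product of the root groups for $2\varepsilon_1$, $2\varepsilon_2$ and $\varepsilon_1+\varepsilon_2$. On the natural module $M'$ of $\operatorname{Sp}_{2m}$, the weights of $\lambda$ are $-1,0,1$. For $z\in Z(\bU)$, the map $z-1$ raises weights by $2$. Hence $M'$ is cubic and $Z(A)\le A_0(M')$.

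\emph{Case 2: $Z(A)=A_0$.} Now $g$ is non-degenerate. So $\oA\otimes_K\Omega$ embeds in $\End_\Omega M$, and $\fn\cap\fm_1=0$. Let $\bar a_1,\dots,\bar a_m$ be a basis of $\oA$. The polynomial map
\[u(t_1,\dots,t_m,s)=a_1^{\lambda(t_1)}\cdots a_m^{\lambda(t_m)}(1+sn)\]
sends $K^{m+1}$ onto $A$. The map $\pi\circ u$ is defined over $K$. By Lemma \ref{rational}(c), first the $t_i$ and then $s$ can be recovered from $\pi(u)$ by polynomials over $K$. So $\pi\circ u$ is a $K$-isomorphism from affine space onto the closure $\oU=U(\pi\lambda)$ of $\pi(A)$. In particular $\oU(K)=\pi(A)$. The weights of $\pi\lambda$ on $\operatorname{Lie}\oU$ are $1$, with multiplicity $m$, and $2$, with multiplicity one. So $\pi\lambda$, which is the coroot belonging to $\pi(\bA_0)$, is the coroot of the highest root $\bar\alpha$ of $\oG$.

We show that $\oG$ has $K$-rank one. Otherwise, a maximal $K$-split torus containing $\pi\lambda$ has a non-trivial cocharacter $\nu$ with $\langle\bar\alpha,\nu\rangle=0$. This cocharacter commutes with $\pi(\mu)$ and fixes the images of $n$ and $n^-$ in $\fm/\fn$. It cannot centralise $\oU$, since $\oU$ and $\oU^{\pi(\mu)}$ generate $\oG$. After replacing $\nu$ by $-\nu$ if necessary, some relative root group in $\oU$ is contracted by $\nu$. So there is $a\in A^*$ such that $\pi(a)^{\nu(t)}$ tends to $1$ as $t\to0$. The coefficient of $n$ in $(n^-)^v$ is a $\nu$-invariant regular function of $v\in\oU$. It vanishes at $1$, and by \eqref{conj} it equals $N(a)$ at $\pi(a)$. Hence $N(a)=0$, contrary to \eqref{NT}.

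Thus $\MM(G)$ is the Moufang set of the $K$-group $\oG$, and Theorem \ref{tits} applies. The type $E_8$ is excluded by Lemma \ref{G}(b). The other exceptional indices give (b), with $\rk g=m$. In the unitary case, $\oU$ is identified with $U(q)$ over $K$, and $\lambda(t)$ acts by $(v,r)\mapsto(vt,t^2r)$. Scale $q$ so that $e=(0,1)$. Then $z_t=(0,t)$ for all $t\in K$, and $A$ is classical.
\end{proof}

\section{Commutator forms of finite rank}

We return to the group $G$ and its simple module $V$.

\begin{lemma}\label{PI}
If $\rk g$ is finite, then $\cE$ is simple and of finite dimension over its centre $k$, and $k$ is algebraic over $K$.
\end{lemma}
\begin{proof}
Consider a simple $\cE_\Sigma\otimes_K\Omega$-module. If $n$ acts as zero on it, then $G_\Sigma$ acts trivially and the module has dimension one. Otherwise, by Lemma \ref{G}, it is a fundamental module of an almost simple group of rank at most $\max(7,\rk g)$. So the dimensions of all these modules have a bound $d$ which does not depend on $\Sigma$.

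By the Amitsur--Levitzki theorem, the values of the standard polynomial of degree $2d$ on $\cE_\Sigma$ lie in the radical of $\cE_\Sigma$. Therefore its values on $\cE$ generate a nil ideal. This ideal is zero, because $\cE$ is primitive. Now Theorem \ref{kaplansky} applies. The last claim follows from Lemma \ref{local}(b).
\end{proof}

\begin{prop}\label{finiterank}
If $\rk g$ is finite, then $\MM(G)$ is as in Main Theorem \ref{MT1}{\rm(b)}, {\rm(c)} or {\rm(d)}.
\end{prop}
\begin{proof}
Embed $k$ in $\Omega$ over $K$, and let $M$ be the simple module of $\cE\otimes_k\Omega$. Then Section \ref{closure} applies, and we may assume that Proposition \ref{three}(c) holds. The algebra $\cE$ is a $k$-structure on $\End_\Omega M$ which contains $G$. So $\bG$, $\lambda$, $\fg=\operatorname{Lie}\bG$ and $\fs$ are defined over $k$, and $L\subseteq\fg(k)$.

Since $n$ is a long root vector, $\fm=\fg$. By Lemma \ref{rational}(b), $\fn$ contains $\bar z\neq0$ for $z\in Z(A)\setminus A_0$. Hence $\fn=\fs$ and $L\cap\fs\ne0$. So $\pi$ is the very special isogeny. It is defined over $k$, since the image of $L$ is contained in $(\fg/\fs)(k)$.

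\emph{We have $k^2\subseteq K$.} The simple $\oG$-module with highest weight $\omega_1$ is defined over $K$, being a quotient of $\operatorname{Lie}\oG$. Pulled back to $\bG$, its weights are the doubles of the weights of $M$. Therefore $\operatorname{tr}_M(\gamma)^2\in K$ for all $\gamma\in G$. The group $G$ spans $\cE$ over $K$, and the reduced trace maps $\cE$ onto $k$. The claim follows.

So we have a datum of mixed type $F_4$, and $G\le\mathcal G$.

\emph{We have $\fs(k)\subseteq L$.} By Lemma \ref{G}(b), the $\bG$-modules $\fs$ and $M$ are isomorphic. So the action of $G$ on $\fs$ extends to an action of the $k$-algebra $\cE$, and this action preserves $\fs(k)$. As $\dim_k\cE=26^2$, we get $\cE\cong\End_k\fs(k)$. Now $L\cap\fs$ is a non-zero $G$-invariant $K$-subspace of $\fs(k)$. It is therefore an $\cE$-submodule, and so it equals $\fs(k)$.

\emph{We have $A=\mathcal G\cap\bU$.} Let $u\in\mathcal G\cap\bU$. Then $u_1$ is $k$-rational. By Lemma \ref{rational}(d), it lies in $\oA+(\fs(k)\cap\fm_1)$, which is contained in $L_1=\oA$. After multiplying $u$ by an element of $A$, we may assume that $u_1=0$. Since $\alpha$ is the only root of weight $2$, this means that $u=1+sn$. By Lemma \ref{rational}(d) again, $s\in K$ and $u\in A$.

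Conjugation by $\mu$ gives $B=\mathcal G\cap U(-\lambda)$. Finally, let $a\in A^*$. Taking closures and normalisers in $B^a=A^{\fb(a)}$ gives $P(-\lambda)^a=P(\lambda)^{\fb(a)}$, and this group is opposite to $P(-\lambda)$. So the datum is anisotropic, and $G$ is its rank one group.
\end{proof}

\section{Commutator forms of infinite rank}

For $a,c\in A$, the element $T(a\,c^{\lambda(t)})$ is a polynomial in $t$. Let $\Delta_a(\bar c)\in\oA$ be the coefficient of $t$.

Suppose that $A_\Sigma$ is classical, with data $D$, $\sigma$ and skew-hermitian form $\psi$. For $a\in A_\Sigma$, formulas \eqref{pq1}, \eqref{pq2} and \eqref{NT} give $N(a)=\sigma(a)^*\sigma(a)$ and $T(a)=\bar a\sigma(a)$. Hence, for $a,c,c'\in A_\Sigma$ and $v\in\oA_\Sigma$,
\begin{gather}
\Delta_a(v)=v\sigma(a)+\bar a\psi(\bar a,v),\label{D1}\\
(\Delta_{cc'}-\Delta_c-\Delta_{c'})(v)=v\psi(\bar c,\bar c')+\bar c\psi(\bar c',v)+\bar c'\psi(\bar c,v).\label{D2}
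\end{gather}
The left hand sides do not depend on $\Sigma$ or on the chosen data. Also $g(c,c')=\psi(\bar c,\bar c')-\psi(\bar c',\bar c)$.

\begin{prop}\label{infiniterank}
If $\rk g$ is infinite, then $A$ is classical.
\end{prop}
\begin{proof}
Consider the sets $\Sigma$ for which $g$ has rank greater than $48$ on $\oA_\Sigma$. The corresponding groups $A_\Sigma$ form a directed family with union $A$. By Proposition \ref{three} they are classical. Choose data for each of them.

Let $A_1\le A_2$ be two members of the family, with data $D_i$, $\sigma_i$, $\psi_i$. We claim that
\begin{equation}\label{compatible}
v\sigma_1(a)=v\sigma_2(a)\qquad\text{for all }a\in A_1,\ v\in\oA_1.
\end{equation}
Put $v'=v\sigma_1(a)$. Let $C$ be the set of all $w\in\oA_1$ which are orthogonal to $\bar a$, $v$ and $v'$ under both $\psi_1$ and $\psi_2$. This is a $K$-subspace of codimension at most $24$ in $\oA_1$. So there are $w,w'\in C$ with $g(w,w')\ne0$, and in particular $\psi_2(w,w')\neq0$.

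By \eqref{D1}, the element $w''=-\Delta_{a^{-1}}(w)$ equals $w\sigma_i(a)^*$ for both $i=1$ and $i=2$. Hence $w''\in C$ and $\psi_i(w'',w')=\sigma_i(a)\psi_i(w,w')$. Applying \eqref{D2} first to $v$ and then to $v'$, we get
\[v\sigma_2(a)\psi_2(w,w')=v\psi_2(w'',w')=v\psi_1(w'',w')=v'\psi_1(w,w')=v'\psi_2(w,w').\]
Cancelling $\psi_2(w,w')$ proves \eqref{compatible}.

The set $\sigma_1(A_1)$ generates $D_1$, since $\psi_1$ takes every value in $D_1$. By \eqref{compatible}, the subalgebra of $D_2$ generated by $\sigma_2(A_1)$ leaves $\oA_1$ invariant and induces the same operators on it as $D_1$. Both algebras are skew fields, so they act faithfully. We obtain a unique $K$-embedding $D_1\to D_2$ with $\sigma_1(a)\mapsto\sigma_2(a)$. It is compatible with the scalar multiplications. It is also compatible with the involutions and the forms, because
\[\sigma_i(a)^*=-\sigma_i(a^{-1}),\qquad\psi_i(\bar a,\bar b)=\sigma_i(ab)-\sigma_i(a)-\sigma_i(b).\]
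As the algebras have dimension at most $4$, these embeddings are eventually isomorphisms. The direct limit of the data shows that $A$ is classical.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
One implication is Proposition \ref{examples}. Conversely, let $G$ be cubic. By Theorem \ref{known}, we may assume that $G$ is not quadratic and has a cubic module with $A_0\ne1$. By Lemma \ref{simple} we may take this module to be simple, so that Proposition \ref{dichotomy} applies.

For hermitian type, Theorem \ref{hermitian} shows that $A$ is not abelian and that (b) holds. For commutative type with $A$ abelian, Proposition \ref{abelian} gives (a). For commutative type with $A$ not abelian, Propositions \ref{finite}, \ref{finiterank} and \ref{infiniterank} give (b), (c) or (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Let $X_1\ne X_2$ be root groups of the quadratic pair. By \cite[Proposition 1]{T3}, as stated in \cite[Section 4.4]{Gr}, $G$ is a rank one group with unipotent subgroups $A\ge X_1$ and $B\geq X_2$, and $M$ is a cubic module. The group $A$ acts faithfully and unipotently on $M$, so it has no involutions. This excludes (d).

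Suppose that (a) holds. Then $A$ is abelian and $\MM(G)$ is special. As no two different root groups commute, $X_1$ is the only one contained in $A$. So it is $H$-invariant. By \cite[Theorem 1.2]{SW}, in a special Moufang set whose root group is not an elementary abelian $2$-group, the only $H$-invariant subgroups of the root group are the trivial one and the whole group. Hence $A=X_1$, and likewise $B=X_2$. This contradicts the assumption that $G$ is not generated by two root groups.
\end{proof}

\backmatter
\end{document}
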